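\documentclass[aps,nofootinbib,prd]{revtex4-1}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Aext}{\mathfrak A_{\rm ext}}
\newcommand{\Hext}{H_{\rm ext}}
\newcommand{\Hint}{H_{\rm int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Black Hole Information Loss Without Symmetry: A Covariant Collapse Law and Its Final State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that spontaneous collapse of the quantum state, enhanced by curvature, destroys the information inside a black hole and turns Hawking radiation into a proper mixture. The supporting calculations use two dimensional models and rely on quantum gravity to dispose of the infalling matter. We prove both claims for a scalar field on a class of four dimensional interiors with no symmetry, under a uniform bound on the initial state which we verify for the Unruh state. The collapse law is local and generally covariant, allows no superluminal signals, and preserves the Hadamard form. If its rate grows fast enough, the interior is erased in trace norm, and every pure initial state leaves the exterior in a pure state in almost every realization. For inhomogeneous Kasner-like singularities, and for a model of the null singularity of mass inflation, a rate $K^\gamma$, with $K$ the Kretschmann scalar, suffices whenever $\gamma>1/2$. For $\gamma<1/2$ no two states become indistinguishable. Backreaction is not included.
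\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A black hole formed from a pure state emits radiation whose state is mixed \cite{hawk}. If the hole disappears, this conflicts with unitary evolution. The conflict does not arise if quantum evolution is not exactly unitary, as in the theory of continuous spontaneous localization (CSL) \cite{CSL}. Okon and Sudarsky proposed that the collapse rate grows with curvature, so that the information is destroyed on the way to the singularity \cite{OS}.

Modak, Ort\'iz, Pe\~na and Sudarsky gave an explicit realization of this idea in the two dimensional CGHS model \cite{MOPS}. They stressed that the radiation must end up as a \emph{proper} mixture \cite{dE}, that is, as an ensemble each of whose members is pure. They obtained such a mixture by taking the interior number operators as collapse operators. These operators are nonlocal, a particular foliation is used, and the regularity of the intermediate states is argued for but not proved. The pulse that forms the hole is untouched by the collapse, and is removed by an assumption about quantum gravity.

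Later work addressed several of these points. Bedingham, Modak and Sudarsky gave a relativistic treatment, again in the CGHS model \cite{BMS}, based on Bedingham's pointer field \cite{Bed}. Modak and Sudarsky considered backreaction in another two dimensional model \cite{MS}. Ju\'arez-Aubry, Kay and Sudarsky showed that individual covariant collapses can preserve the Hadamard condition on a dense set of states \cite{JKS}. The present state of relativistic collapse theories is described in \cite{MOSW,Pic}.

None of these works determines the final state produced by a local law in four dimensions. There the collapse operators at different times do not commute, so one cannot argue that the state tends to a joint eigenstate. A smeared operator also misses the short wavelengths, which could carry information and entanglement to the singularity. Finally, the interior of a realistic hole has no symmetry with which to separate modes, and its singularity is expected to be at least partly null \cite{PI,DL}.

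In this work we deal with these difficulties for a free scalar field on a prescribed background. We define a covariant law and prove that it is causal and preserves the Hadamard form (Theorem 1). We then identify a geometric exponent $b_*$, which vanishes for Kasner-like singularities. If the dimensionless collapse rate grows with an exponent larger than $2b_*$, all information in the interior is lost, including that carried by infalling excitations of the field (Theorem 2). Under the same condition the exterior is left in a pure state in almost every realization (Theorem 3, our main result).

Several tools are borrowed. The pointer field is that of \cite{Bed}. Auxiliary systems coupled in the past of the point where they are read also appear in \cite{Pic}, and the description by commuting output operators is that of \cite{Bel,FV}. Purification under continued measurement has been studied for finite systems \cite{MK}, for some infinite dimensional ones \cite{GV}, and mode by mode for a free field \cite{MRB}. Here infinitely many modes are coupled, and the subsystem that becomes pure is never measured. Our proof uses a flux identity of the kind found in Weyl's limit point theory \cite{Weyl}.

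The article is organized as follows. Section \ref{sec:geom} describes the geometries, and section \ref{sec:field} the quantum field. Section \ref{sec:law} introduces the collapse law, and section \ref{sec:appl} applies it to the interior. Section \ref{sec:final} contains the final result, and section \ref{sec:disc} discusses its scope. Appendix \ref{app:ad} proves an adiabatic estimate, and Appendix \ref{app:unruh} treats the Unruh state.

We use signature $(-+++)$ and set $c=\hbar=1$. Constants $C$ are uniform in time, and $a\asymp b$ means $C^{-1}b\le a\le Cb$.

\section{The black hole interior}\label{sec:geom}

Let $(\mathcal M,g)$ be globally hyperbolic. Let $B\subset\mathcal M$ be an open set containing its own future, which represents the late part of the interior. We take
\beq
B=(-1,\infty)\times\Sigma,\qquad g=N^2(-ds^2+q_s),
\eeq
with the singularity at $s=\infty$. A dot denotes $\partial_s$.

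\medskip
\noindent\textbf{(H1)} \emph{The metrics $q_s$ are complete, with injectivity radius bounded below. The curvature of $q_s$, the tensor $\dot q_s$ and the form $d\ln N$ are bounded with respect to $ds^2+q_s$, together with all their derivatives. These bounds are uniform on $B$.}
\medskip

Thus $N$ is a local length scale, and the geometry does not vary on shorter scales. The slices $\Sigma_s$ are Cauchy surfaces for $B$. They are used in the proofs, but not in the definition of the collapse law.

Put $\varrho=N(d{\rm vol}_{q_s}/d{\rm vol}_{q_0})^{1/2}$. Let $c_-\geq0$ be the least number such that $\frac12\dot q_s\ge-c_-q_s$ at a given point. The exponent that controls our results is
\beq
b_*=\limsup_{s\to\infty}\,\sup_{\Sigma}\big(|\dot\varrho/\varrho|+c_-\big).
\eeq
It is finite by (H1). To interpret it, suppose that $\dot N/N\to-1$, and let $p_i$ be the eigenvalues of $-\frac12\partial_s(N^2q_s)$ relative to $N^2q_s$. These are the instantaneous Kasner exponents. The eigenvalues of $\frac12\dot q_s$ are $1-p_i+o(1)$, and $\dot\varrho/\varrho=\frac12(1-\sum p_i)+o(1)$. Hence $b_*=0$ whenever $\sum p_i\to1$ and $\limsup p_i\le1$ uniformly. The exponents need not converge.

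The following geometries on $\Sigma=\mathbb R\times S^2$ satisfy (H1) for large $s$ and have $b_*=0$.

(a) The Schwarzschild interior, with $N=e^{-s}$ the proper time to the singularity. Here $K\asymp e^{4s}$.

(b) The inhomogeneous metrics
\beq
g=-d\tau^2+\tau^{2p_1}dt^2+\tau^{2p_2}d\Omega^2,\qquad \tau=N=e^{-s},\qquad p_1=1-2p_2 .
\eeq
Here $p_2$ is any function on $\Sigma$ with bounded derivatives and with values in a compact subset of $(0,1)$. Each spatial derivative in a $q_s$-orthonormal frame gains a positive power of $\tau$, up to logarithms, which gives (H1). The leading term of $K$ is a sum of squares that includes $4p_2^4/\tau^4$, so $K\asymp e^{4s}$. In general these metrics have no Killing field.

(c) The homogeneous model of a weak null singularity,
\beq
g=e^{-2s}(-ds^2+dt^2)+r(s)^2d\Omega^2,\qquad r=r_-+a\,s^{-n},\quad a,n>0.
\eeq
Here $\varrho\propto r$ and $K\asymp s^{-2n-2}e^{4s}$.

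\section{Quantum fields on this background}\label{sec:field}

\subsection{The wave equation}

We consider a real massless field with wave operator $P=-\Box_g$. Let $G_r$ and $G_a$ be the retarded and advanced Green operators, and $E=G_r-G_a$. In $B$ we put $\psi=\varrho\phi$ and regard $\psi(s)$ as a vector in $L^2(\Sigma,d{\rm vol}_{q_0})$. The equation $P\phi=j$ becomes
\beq\label{wave}
\ddot\psi+T(s)\psi+\mathcal V\psi=F,\qquad F=N^2\varrho\, j .
\eeq
Here $T(s)$ is $1-\Delta_{q_s}$, carried to this Hilbert space by multiplication by $\varrho/N$. The function $\mathcal V=-1-\ddot\varrho/\varrho+\Delta_{q_s}N/N$ is bounded. The operators $\dot T$ and $\ddot T$ are of second order with bounded coefficients. By elliptic regularity in bounded geometry \cite{Shubin}, $\dot TT^{-1}$ and $\ddot TT^{-1}$ are therefore uniformly bounded.

With $A=T^{1/2}\ge1$, we define
\beq
|\phi(s)|_a^2=\|A^a\psi\|^2+\|A^{a-1}\dot\psi\|^2,\qquad
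\|\phi\|_I^2=\int_I\|\psi\|^2ds=\int_{I\times\Sigma}\frac{|\phi|^2}{N^2}\,dV .
\eeq
A solution with $j=0$ will be called free. For free solutions, differentiation shows that $|\phi|_0$ and $|\phi|_1$ change by at most a constant factor in unit time, in either direction. By interpolation the same holds for $|\phi|_{1/2}$. The symplectic form and the Klein--Gordon flux are
\beq
\sigma(\phi_1,\phi_2)=\int_\Sigma(\psi_1\dot\psi_2-\dot\psi_1\psi_2),\qquad
J(\phi)=i\sigma(\bar\phi,\phi)=-2\Im\langle\psi,\dot\psi\rangle .
\eeq
Note that $|J(\phi)|\le|\phi|_{1/2}^2$.

We need two estimates over long times.

\medskip
\noindent\textbf{Lemma 1.} \emph{For every $b>b_*$, free solutions satisfy}
\begin{align}
|\phi(s)|_1&\le Ce^{b(s-s')}|\phi(s')|_1\qquad(s\ge s'\ge0),\label{energy}\\
|\phi(s+1)|_{1/2}^2&\le|\phi(s)|_{1/2}^2+C|\phi(s)|_0^2 .\label{adiab}
\end{align}

\noindent\emph{Proof.} For fixed $\epsilon>0$, the energy
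$\mathcal E=\int(|\dot\phi|^2+|\nabla\phi|_q^2+\epsilon^2|\phi|^2)N^2d{\rm vol}_{q_s}$
is equivalent to $|\phi|_1^2$. The field equation gives
\[
\dot{\mathcal E}=\int\Big[\frac{2\dot\varrho}{\varrho}\big(|\nabla\phi|^2+\epsilon^2|\phi|^2-|\dot\phi|^2\big)-\dot q(\nabla\bar\phi,\nabla\phi)+2\epsilon^2\Re\bar\phi\dot\phi\Big]N^2d{\rm vol}_{q_s}.
\]
This is at most $(2b_*+\epsilon+o(1))\mathcal E$, which proves \eqref{energy}. Inequality \eqref{adiab} expresses the adiabatic invariance of particle number at high frequency. It is proved in Appendix \ref{app:ad}. $\square$

\subsection{Field quantization and the exterior}

We quantize in a Fock space $\mathscr F(\mathfrak h)$ with vacuum $|0\rangle$, so that $[\hat\phi(x),\hat\phi(x')]=-iE(x,x')$. For a real test function $f$ we write $y_f=\hat\phi(f)|0\rangle\in\mathfrak h$. For any $y\in\mathfrak h$, $\hat\phi(y)$ denotes the Hermitian field operator with $\hat\phi(y)|0\rangle=y$. Each $k\in\mathfrak h$ determines a complex free solution $\phi_k(x)=\langle0|\hat\phi(x)|k\rangle$.

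\medskip
\noindent\textbf{(H2)} \emph{There is a constant $C$ such that $|\phi_k(0)|_{1/2}\le C\|k\|$ for all $k\in\mathfrak h$.}
\medskip

This says that the fluctuations on $\Sigma_0$ exceed those of the instantaneous vacuum by at most a constant factor. It places no restriction on the geometry to the future of $\Sigma_0$. Appendix \ref{app:unruh} proves it for the Unruh state \cite{Unruh}, which is Hadamard \cite{DMP}. It therefore holds for a hole that is Schwarzschild up to $\Sigma_0$ and continues afterwards in any way allowed by (H1). Infalling matter is described by arbitrary states in $\mathscr F(\mathfrak h)$.

Let $\Hint$ be the closed real span of the $y_f$ with $f$ supported in $B$. Let $\Hext$ be its symplectic complement, the set of $k$ with $\Im\langle y,k\rangle=0$ for all $y\in\Hint$. The Weyl operators $e^{i\hat\phi(y)}$, $y\in\Hext$, generate the commutant of the field in $B$ \cite{Araki}. We call this algebra $\Aext$. It consists of everything that survives if the interior is discarded. For the Unruh state it is the algebra of the radiation on $\mathscr I^+$ (Appendix \ref{app:unruh}).

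We shall use the identity
\beq\label{fluxnorm}
J(\phi_k)\big|_{\Sigma_0}=\|k\|^2\qquad\text{for }k\in\Hint .
\eeq
For $k=y_f$, the commutation relations give $2\Im\phi_k=-Ef$. Green's formula then gives
$\|k\|^2=\int f\phi_k\,dV=\sigma(2\Im\phi_k,\phi_k)=J(\phi_k)$.
Both sides of \eqref{fluxnorm} are continuous in $k$ by (H2), so the identity extends to $\Hint$.

If $k\in\Hext$, then $\Im\phi_k=0$ in $B$ and $J(\phi_k)=0$. Hence $\Hint\cap\Hext=\{0\}$, and $\Hint+\Hext$ is dense in $\mathfrak h$.

\section{A covariant version of CSL}\label{sec:law}

\subsection{The collapse operators and the curvature dependent rate}

The law is specified by a rate $\lambda(x)\geq0$ with smooth square root, a length $\ell(x)$, and a future directed unit timelike field $u(x)$. The last two are smooth and are needed only where $\lambda\neq0$. We define
\beq
(S\phi)(x)=\int_{T_x\mathcal M}\phi\big(\exp_x(\ell X)\big)\,\vartheta(u\cdot X,X\cdot X)\,d^4X,\qquad L=\sqrt{2\lambda}\;S .
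\eeq
Here $\vartheta$ is a fixed smooth probability density with compact support inside the past cone. The collapse operator at $x$ is $(S\hat\phi)(x)$, an average of the field over a small region in the past of $x$. We write $L^\dagger$ for the adjoint with respect to $dV$.

The example we have in mind is
\beq\label{power}
\lambda=\lambda_0(K/K_0)^\gamma\,\Theta^2,\qquad \ell=\ell_0(K_0/K)^{\gamma'},\qquad u\parallel\nabla K,\qquad \gamma'\ge\gamma-\tfrac14,\quad\gamma'>\tfrac14 .
\eeq
The factor $\Theta$ is a smooth function of $K$ and $\nabla K\cdot\nabla K$. It switches the law on above the threshold $K_0$, where $\nabla K$ is timelike. This law involves no structure besides the metric and the time orientation. As in \cite{MOPS}, collapse at low curvature is neglected.

The proofs use only the following properties.

\medskip
\noindent\textbf{(H3)} \emph{The rate vanishes outside $\{s\ge1\}\subset B$. On its support, $u$ has bounded boost relative to the slices, and}
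\[
\lambda N^2\le C\mu(s),\qquad \ell/N\asymp\delta(s),
\]
\emph{where $\mu$ and $\delta$ are positive functions with bounded logarithmic derivatives. The ratio $\ell/N$ is small enough that each average lies in a normal neighborhood and extends less than $1/2$ in $s$.}
\medskip

We call the law \emph{strong} if, for large $s$,
\beq\label{strong}
\lambda N^2\asymp\mu,\qquad \delta\le C/\mu,\qquad\liminf\dot\mu/\mu>2b_* .
\eeq
We call it \emph{weak} if $\limsup\dot\mu/\mu<-2b_*$. Hypotheses (H1)--(H3) are assumed from now on.

\subsection{The evolution}

The pointer field is a Bose field on the Fock space over $L^2(\mathcal M,dV)$, with annihilation operators $\hat c(x)$, and it starts in its vacuum. Put $\hat\xi=(\hat c+\hat c^\dagger)/\sqrt2$ and $\hat p=(\hat c-\hat c^\dagger)/(i\sqrt2)$. The interaction Hamiltonian density is $-\hat\phi\,L^\dagger\hat\xi$. It commutes with itself at spacelike separation, so the Tomonaga--Schwinger evolution is independent of the foliation.

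Once a hypersurface has passed $x$, the pointer at $x$ no longer interacts. Its momentum then takes a definite value $w(x)$, with the Born probability. If the averaging were confined to a single slice, this would multiply the state by $\exp[-\frac12\int(w-\sqrt{2\lambda}S\hat\phi)^2dV]$, which is the usual CSL factor.

The Heisenberg equations are linear, and their solution is
\beq\label{heis}
\hat\phi_H=\hat\phi+G_rL^\dagger\hat\xi,\qquad \hat w=\hat p+L\hat\phi_H .
\eeq
We take \eqref{heis} as the definition of the dynamics. For a real test function $h$, put $f=L^\dagger h$. Then $\hat w(h)=\hat p(h)+\hat\phi(f)+\hat\xi(LG_af)$, and for any test function $f'$,
\beq\label{comm}
[\hat w(h),\hat\phi_H(f')]=-i\langle f,Ef'\rangle-i\langle f,G_af'\rangle=-i\langle f,G_rf'\rangle .
\eeq
Also $[\hat w(h),\hat p(h')]=i\langle f,G_rL^\dagger h'\rangle$. Adding this to \eqref{comm} with $f'=L^\dagger h'$ gives $[\hat w(h),\hat w(h')]=0$. The outcomes $w$ therefore form a classical random field, whose law involves no ordering of spacelike separated events.

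By \eqref{comm}, $\hat w(h)$ commutes with $\hat\phi_H$ outside the past of the support of $h$. The state on a Cauchy surface $\mathcal S$ is obtained by conditioning on the values of $w$ in its past. It is a state of $\hat\phi_H$ in $I^+(\mathcal S)$.

\subsection{Causality and Hadamard form}

\noindent\textbf{Theorem 1.} \emph{(i) Ensemble expectation values in $\Aext$ are those of the unitary theory. (ii) A local operation on the field affects the statistics of $\hat\phi_H$ and $w$ only in its causal future. (iii) Suppose that the initial state is $|0\rangle$ and is Hadamard, and that $D=J^-(\mathcal S)\cap{\rm supp}\,\lambda$ is compact. Then the state on $\mathcal S$ is Hadamard throughout $I^+(\mathcal S)$, for almost every $w$.}

\medskip
\noindent\emph{Proof.} The interaction involves only $\hat\xi$ and the field in $B$, and both commute with $\Aext$. This gives (i). The term $G_rL^\dagger\hat\xi$ does not depend on the field, and $L$ averages only over the past. This gives (ii).

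For (iii), all the variables are jointly Gaussian. Let $\mathsf C$ be the covariance of $w$ on $L^2(D)$. It is bounded, and $\mathsf C\ge\frac12$ because of the term $\hat p$. For $x\in I^+(\mathcal S)$, let $\Gamma_x\in L^2(D)$ be the covariance of $w$ with $\hat\phi_H(x)$. The conditional mean is $\langle\Gamma_x,\mathsf C^{-1}w\rangle$. The conditional truncated two-point function is
\[
\omega_0(x,x')+\tfrac12(G_rL^\dagger LG_a)(x,x')-\langle\Gamma_x,\mathsf C^{-1}\Gamma_{x'}\rangle ,
\]
where $\omega_0$ is the initial two-point function.

The kernel of $L$ is smooth and properly supported. By their wave front sets \cite{Rad}, each of $\omega_0$, $G_r$ and $G_a$ becomes smooth when smeared in one argument. The intermediate integrations run over compact sets, since $\lambda$ is supported in $s\ge1$. Hence the second term is smooth, and $x\mapsto\Gamma_x$ is a smooth $L^2(D)$-valued function. The third term is then smooth too. The mean is a Gaussian field with smooth covariance, so it is almost surely smooth. $\square$

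\medskip
In particular, the conditional state is regular at the horizon beyond any such surface.

\section{Application to the interior}\label{sec:appl}

\subsection{Smearing and short wavelengths}

Let $I$ be an interval of bounded length starting at $s$, and let $I^+$ be its extension by $1/2$ to the past. With respect to $ds^2+q_s$, the kernel of $S$ has size $O(\delta^{-4})$, range $O(\delta)$ and integral one. The Schur test and the Poincar\'e inequality on balls give
\beq\label{avg}
\|S\phi\|_I\le C\|\phi\|_{I^+},\qquad \|(S-1)\phi\|_I\le C\delta(s)\sup_{I^+}|\phi|_1 ,
\eeq
where the norms on the left are taken over the region in which $S$ is defined. In particular, $\|L\phi\|_{L^2(I\times\Sigma)}\le C\mu^{1/2}\|\phi\|_{I^+}$.

For a strong law, we fix $b>b_*$ and $\epsilon>0$ such that
\beq\label{gap}
e^{b(s-s')}\mu(s')^{1/2}\le Ce^{-\epsilon(s-s')}\mu(s)^{1/2}\qquad(s\ge s'\ge0).
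\eeq
Then $e^{bs}\mu^{-1/2}\to0$.

One-particle states need not have finite energy, so \eqref{energy} is not enough. We use the norm
\beq
[\phi]_s=\inf\big\{\mu(s)^{-1/2}|v|_1+|R|_{1/2}\big\},
\eeq
where the infimum is over all splittings $v+R$ of the Cauchy data at time $s$. For free solutions it changes by at most a constant factor in unit time.

\medskip
\noindent\textbf{Lemma 2.} \emph{For a strong law, every free solution with $|\phi(0)|_{1/2}<\infty$ satisfies}
\beq\label{L2a}
[\phi]_s\le C|\phi(0)|_{1/2},\qquad [\phi]_s\to0,
\eeq
\emph{and, for large $s$,}
\beq\label{L2b}
\|(S-1)\phi\|_{[s,s+1]}\le C\mu(s)^{-1/2}[\phi]_s .
\eeq

\noindent\emph{Proof.} Put $R_{-1}=\phi$. At each integer $n\geq0$, split the data of $R_{n-1}$ with the spectral projections of $A(n)$ below and above $e^{bn}$. This gives free solutions with $R_{n-1}=v_n+R_n$, and
\[
|v_n(n)|_1\le e^{bn/2}|R_{n-1}(n)|_{1/2},\qquad |R_n(n)|_0^2\le e^{-bn}|R_n(n)|_{1/2}^2 .
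\]
By \eqref{adiab},
\[
|R_n(n+1)|_{1/2}^2\le(1+Ce^{-bn})\,|R_{n-1}(n)|_{1/2}^2 .
\]
The product of these factors converges, so $|R_n(n)|_{1/2}\le C|\phi(0)|_{1/2}$. By \eqref{energy},
\[
\Big|\sum_{j\le n}v_j(n)\Big|_1\le C\sum_{j\le n}e^{b(n-j)+bj/2}|\phi(0)|_{1/2}\le Ce^{bn}|\phi(0)|_{1/2}.
\]
This proves the uniform bound in \eqref{L2a}. For data of finite energy, $[\phi]_s\le Ce^{bs}\mu^{-1/2}|\phi(0)|_1\to0$. Such data are dense, so the limit holds in general.

For \eqref{L2b}, take any splitting $v+R$ at time $s$ and evolve both parts freely. By \eqref{avg}, $v$ contributes at most $C\delta|v|_1$. Split $R$ at $A=1/\delta$. Apply the second bound in \eqref{avg} to its low part and the first to its high part. Each contributes at most $C\delta^{1/2}|R|_{1/2}$. Now use $\delta\le C/\mu$. $\square$

\subsection{The loss of information}

Let $\mathfrak A_s$ be the von Neumann algebra generated by $\Aext$ and by $\hat\phi_H$ to the future of $\Sigma_s$. It contains all field observables still available at time $s$, including joint observables of the interior and the radiation. For a trace class operator $\varpi$ on $\mathscr F(\mathfrak h)$, let $\|\varpi\|_s$ be the norm of the functional $\varpi\otimes|0\rangle\langle0|$ restricted to $\mathfrak A_s$. It is nonincreasing in $s$. Thus $\|\rho_1-\rho_2\|_s$ measures how well the two ensembles can still be distinguished.

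\medskip
\noindent\textbf{Theorem 2.} \emph{Let $\rho_1,\rho_2$ be any density matrices on $\mathscr F(\mathfrak h)$. For a strong law,}
\beq\label{erase}
\lim_{s\to\infty}\|\rho_1-\rho_2\|_s=\big\|(\rho_1-\rho_2)|_{\Aext}\big\| .
\eeq
\emph{For a weak law, the limit is positive whenever $\rho_1\ne\rho_2$.}

\medskip
\noindent\emph{Proof.} Let $f$ be a real test function in $B$, and put $\phi_0=Ef$. Let $\chi$ be a translate of a fixed smooth step in $s$, rising from $0$ to $1$ within a unit interval $I$. The function $j=P(\chi\phi_0)$ has compact support in $I\times\Sigma$, and $\hat\phi(j)=\hat\phi(f)$. This is the usual time-slice construction \cite{Dim}. The corresponding source in \eqref{wave} is $F=\ddot\chi\psi_0+2\dot\chi\dot\psi_0$.

\emph{Strong law.} Take $I=[s-2,s-1]$ with $s$ large. By \eqref{energy}, $\|F\|_{L^2}\le Ce^{bs}$. Put $h=j/\sqrt{2\lambda}$ and $\tilde j=L^\dagger h=S^\dagger j$. Then
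\beq\label{small1}
\|h\|^2=\int\frac{F^2}{2\lambda N^2}\,d{\rm vol}_{q_0}ds\le Ce^{2bs}/\mu\to0 .
\eeq
By Lemma 2 and (H2),
\beq\label{small2}
\|y_{\tilde j}-y_f\|=\sup_{\|k\|=1}\Big|\int j\,(S-1)\phi_k\,dV\Big|\le Ce^{bs}\mu^{-1/2}\to0 .
\eeq

The operator $\hat\phi(\tilde j)+\hat p(h)$ differs from $\hat w(h)$ by a term in $\hat\xi$. By \eqref{comm}, it commutes with $\hat\phi_H$ after $\Sigma_s$. It also commutes with $\Aext$. Put $\tilde W=e^{i\hat\phi(\tilde j)}$. It follows that the two states
\[
\tilde W\rho\tilde W^\dagger\otimes|0\rangle\langle0|,\qquad \rho\otimes e^{-i\hat p(h)}|0\rangle\langle0|e^{i\hat p(h)}
\]
agree on $\mathfrak A_s$, for any density matrix $\rho$. Since $\langle0|e^{i\hat p(h)}|0\rangle=e^{-\|h\|^2/4}$, we get $\|\rho-\tilde W\rho\tilde W^\dagger\|_s\le\sqrt2\,\|h\|$. By \eqref{small2}, $\tilde W$ converges strongly to $W=e^{i\hat\phi(f)}$. Together with \eqref{small1}, this gives
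\beq
\|\rho-W\rho W^\dagger\|_s\to0 .
\eeq

We conclude with a Hahn--Banach argument familiar from ergodic theory \cite{Lin}. The operators $\varpi$ with $\|\varpi\|_s\to0$ form a closed subspace $\mathcal N$ of the trace class. A bounded operator that annihilates $\mathcal N$ commutes with every such $W$, so it lies in $\Aext$. Hence $\mathcal N$ contains every $\varpi$ that vanishes on $\Aext$. The distance from an arbitrary $\varpi$ to these operators is the norm of $\varpi|_{\Aext}$. This bounds the limit in \eqref{erase} from above. The lower bound follows from $\Aext\subset\mathfrak A_s$.

\emph{Weak law.} Since $\Hint+\Hext$ is dense, there are $f$ and $y\in\Hext$ such that $\rho_1$ and $\rho_2$ give different values to $e^{i\hat\phi(y_f+y)}$. Take $I=[s+1,s+2]$. In $B$ we have $G_aj=(\chi-1)\phi_0$. The unitary $e^{i\hat\phi_H(j)+i\hat\phi(y)}$ belongs to $\mathfrak A_s$. Its expectation values are the two previous ones multiplied by $\exp[-\frac14\|L(1-\chi)\phi_0\|^2]$. For $b$ close enough to $b_*$,
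\[
\|L(1-\chi)\phi_0\|^2\le C\sum_n\mu(n)e^{2bn}<\infty
\]
uniformly in $s$. The difference therefore stays bounded away from zero. $\square$

\subsection{The flux at the singularity}

Theorem 2 concerns the ensemble. A random unitary evolution could produce the same ensemble while leaving each member entangled across the horizon. The next lemma is what excludes this for our law.

\medskip
\noindent\textbf{Lemma 3.} \emph{Consider a strong law. Let $k\in\mathfrak h$ and $\eta\in L^2(\mathcal M,dV)$, and suppose that}
\beq\label{complex}
\Phi=\phi_k+\tfrac1{\sqrt2}G_rL^\dagger\eta\qquad\text{\emph{satisfies}}\qquad\eta=-i\sqrt2\,L\Phi .
\eeq
\emph{Then $J(\phi_k)|_{\Sigma_0}+\|\eta\|^2=0$.}

\medskip
\noindent\emph{Proof.} Write $\Phi_1=\Phi-\phi_k$. Let $\epsilon_n$ be the norm of $\eta$ on the slab $n\le s\le n+2$, so that $\epsilon_n\to0$.

\emph{Step 1: $[\Phi]_s\to0$.} By \eqref{avg} and duality, the source $F$ of $\Phi_1$ has $L^2$ norm at most $C\mu(n)^{1/2}\epsilon_n$ on $[n,n+1]$. Duhamel's formula, with \eqref{energy} and \eqref{gap}, gives
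\beq\label{duh}
|\Phi_1(s)|_1\le C\mu(s)^{1/2}\sum_{0\le n\le s}e^{-\epsilon(s-n)}\epsilon_n=o(\mu^{1/2}).
\eeq
The free part is covered by (H2) and Lemma 2.

\emph{Step 2: $\Phi$ is small in $L^2$.} The second equation in \eqref{complex} and $\lambda N^2\asymp\mu$ give $\|S\Phi\|_{[s,s+1]}=o(\mu^{-1/2})$. By Lemma 2, the same bound holds for $(S-1)\phi_k$. By \eqref{avg}, \eqref{duh} and $\delta\le C/\mu$, it also holds for $(S-1)\Phi_1$. Hence
\beq\label{L2small}
\|\Phi\|_{[s,s+1]}=o(\mu^{-1/2}).
\eeq
We can therefore choose $s_n\in[n,n+1]$ such that $\psi=\varrho\Phi$ has $\|\psi(s_n)\|=o(\mu^{-1/2})$.

\emph{Step 3: the flux vanishes along $s_n$.} Split the data at $s_n$ with the spectral projections of $A$ below and above $\mu$. The flux is the sum of the fluxes of the two parts. From the definition of $[\,\cdot\,]_s$, the low part has $\|\dot\psi_<\|\le\mu^{1/2}[\Phi]_{s_n}$ and the high part has $|\Phi_>|_{1/2}\le[\Phi]_{s_n}$. Therefore
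\[
|J(\Phi)(s_n)|\le2\mu^{1/2}\|\psi(s_n)\|\,[\Phi]_{s_n}+[\Phi]_{s_n}^2\to0 .
\]

\emph{Step 4: Green's formula.} Let $\mathbf 1_s$ be the indicator function of the past of $\Sigma_s$. Since $\Phi=\phi_k$ near $\Sigma_0$,
\[
J(\Phi)(s)-J(\phi_k)(0)=-\sqrt2\,\Im\langle L(\mathbf 1_s\Phi),\eta\rangle .
\]
This holds for smooth data and sources, and extends to ours by continuity.

Before $\Sigma_s$ we have $L(\mathbf 1_s\Phi)=L\Phi=i\eta/\sqrt2$. That region contributes $\|\mathbf 1_s\eta\|^2$ to the right side. The remaining contribution comes from the slab $[s,s+\frac12]$. By \eqref{avg} it is at most $C\mu^{1/2}\|\Phi\|_{[s-1,s+1]}\|\eta\|$, which tends to zero by \eqref{L2small}. Taking $s=s_n\to\infty$ proves the lemma. $\square$

\section{The final result}\label{sec:final}

We now condition on the complete record $w$. The algebra $\Aext$ commutes with $\hat w$, so its observables have conditional expectation values. By martingale convergence, these are the almost sure limits of their values along any increasing sequence of hypersurfaces that exhausts the collapse region.

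A hole that radiates forever emits infinitely many quanta, so the final state should not be expected to be a vector in the original Fock space. We therefore describe it on the Weyl algebra of a discrete family of modes. Fix any countable family of vectors whose real span $\mathcal D$ is dense in $\Hext$, for instance a complete set of wave packets. A state of this algebra is pure if it is not a mixture of two different states.

\medskip
\noindent\textbf{Theorem 3.} \emph{Consider a strong law and any unit vector $\Psi\in\mathscr F(\mathfrak h)$. For almost every $w$, the conditional state $\omega_w$ on the Weyl algebra of $\mathcal D$ is pure. The average of $\omega_w$ is the exterior state of the unitary theory:}
\beq\label{mixture}
\langle\Psi|\hat O|\Psi\rangle=\int\omega_w(\hat O)\,d\mathbb P_\Psi(w).
\eeq
\emph{For $\Psi=|0\rangle$, the states $\omega_w$ are random displacements of a single pure Gaussian state.}

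\medskip
\noindent\emph{Proof.} The field and the pointer together have one-particle space $\mathfrak h\oplus L^2(\mathcal M,dV)$. Let $\mathfrak r$ be the closed complex span of the vectors $\hat w(h)|0\rangle$, and let $\Pi$ be the orthogonal projection onto it. Since the $\hat w(h)$ commute, the inner products of these vectors are real. The Wiener--Segal isomorphism \cite{Segal} then identifies the total Hilbert space with
\[
\mathscr F(\mathfrak r)\otimes\mathscr F(\mathfrak r^\perp)=L^2\big(d\mathbb P_0(w);\mathscr F(\mathfrak r^\perp)\big).
\]
Here $\mathbb P_0$ is the Gaussian law of the record in the vacuum, and $\hat w$ acts by multiplication. The initial state becomes a function $w\mapsto\Psi_w$, and $d\mathbb P_\Psi=\|\Psi_w\|^2d\mathbb P_0$.

For $y\in\Hext$, $\hat\phi(y)$ commutes with every $\hat w(h)$. Hence $\Pi y$ lies in the closed \emph{real} span of the vectors $\hat w(h)|0\rangle$. The field operator of $\Pi y$ is therefore multiplication by a real random variable $\alpha_w(y)$. Outside one null set, we can take $\alpha_w$ to be linear on $\mathcal D$. Writing $y^\perp=(1-\Pi)y$, we obtain
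\beq\label{cond}
\omega_w\big(e^{i\hat\phi(y)}\big)=e^{i\alpha_w(y)}\,\frac{\langle\Psi_w|e^{i\hat\phi(y^\perp)}|\Psi_w\rangle}{\|\Psi_w\|^2}.
\eeq
This gives \eqref{mixture}. For $\Psi=|0\rangle$, every $\Psi_w$ is the vacuum of $\mathscr F(\mathfrak r^\perp)$, so the covariance does not depend on $w$.

It remains to show that the real subspace $(1-\Pi)\Hext$ is dense in $\mathfrak r^\perp$. If it is, the operators $e^{i\hat\phi(y^\perp)}$ with $y\in\mathcal D$ act irreducibly on $\mathscr F(\mathfrak r^\perp)$. Then \eqref{cond} is a vector state of an irreducible representation, and so is pure.

A real subspace is dense when its symplectic complement is zero. So let $z=(k,\eta)\in\mathfrak r^\perp$ satisfy $\Im\langle y^\perp,z\rangle=0$ for all $y\in\Hext$. Since $\langle y^\perp,z\rangle=\langle y,k\rangle$, this means that $k\in\Hint$.

Next we use $z\perp\mathfrak r$. We have $\langle0|\hat\xi|z\rangle=\eta/\sqrt2$ and $\langle0|\hat p|z\rangle=-i\eta/\sqrt2$. By \eqref{heis}, the function $\Phi=\langle0|\hat\phi_H|z\rangle$ is the one in \eqref{complex}. The condition $z\perp\mathfrak r$ reads
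\[
0=\langle0|\hat w|z\rangle=-i\eta/\sqrt2+L\Phi ,
\]
which is the second equation in \eqref{complex}. Lemma 3 and \eqref{fluxnorm} now give $\|k\|^2+\|\eta\|^2=0$. Hence $z=0$. $\square$

\medskip
A system in a pure state is uncorrelated with any other system. In each realization, therefore, the radiation is entangled with nothing, and \eqref{mixture} is a proper mixture. For the Unruh state its left side is Hawking's thermal state, with the usual greybody factors.

We finally return to the curvature law.

\medskip
\noindent\textbf{Corollary.} \emph{Assume (H1) and (H2). Suppose that, for large $s$, $N\asymp N_1(s)$ and $K\asymp K_1(s)$, with $\dot N_1/N_1\to-1$ and $\dot K_1/K_1\to4$. Suppose also that $\nabla K$ is timelike there, with bounded boost and with $\Theta=1$, and that $K$ is bounded outside $\{s\ge1\}$. Take the law \eqref{power} with $K_0$ large and $\ell_0$ small.}

\emph{If $\gamma>(1+b_*)/2$, the interior is erased as in \eqref{erase} and the exterior is a proper mixture as in \eqref{mixture}. If $\gamma<(1-b_*)/2$, no two states become indistinguishable. In particular, the threshold for erasure is $\gamma=1/2$ in examples (a)--(c) of section \ref{sec:geom}.}

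\medskip
\noindent\emph{Proof.} Take $\mu=N_1^2K_1^\gamma$ and $\delta=K_1^{-\gamma'}/N_1$. Then $\dot\mu/\mu\to4\gamma-2$, and $\delta\to0$ because $\gamma'>1/4$. Also $\delta\mu\le CN_1K_1^{1/4}$, which is bounded because (H1) bounds $N^4K$. So (H3) holds, and the law is strong in the first case and weak in the second. $\square$

\section{Discussions}\label{sec:disc}

We have shown that a single local law can perform both tasks assigned to collapse in \cite{MOPS}, in four dimensions and without symmetry. We end with some comments on what this does and does not establish.

\begin{enumerate}

\item {\it Collapse operators, foliation and covariance}: These were three of the open issues listed in \cite{MOPS}. The law \eqref{power} uses local operators and no preferred foliation. Theorems 2 and 3 hold for every choice of $\vartheta$. The individual states $\omega_w$ may depend on that choice, but their purity and their average do not.

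\item {\it The role of quantum gravity}: In the limit \eqref{erase}, discarding the interior causes no further loss of distinguishability. No assumption is needed about how quantum gravity acts on infalling information. It is still needed to remove the singularity. The information is lost from the field; we do not claim that the outcomes $w$ are independent of the initial state.

\item {\it Finite curvature}: Our results are limits as $s\to\infty$. For erasure of a displacement, the errors \eqref{small1} and \eqref{small2} decay as a power of the curvature under the assumptions of the Corollary. We have not obtained a rate for Theorem 3. We have also not decided the borderline case $\gamma=1/2$.

\item {\it Energy and backreaction}: By Theorem 1, the conditional stress tensor is finite before the singularity. The collapse nevertheless injects energy into the interior, and the metric has been held fixed. We have not solved the semiclassical Einstein equations, and we do not describe the end of the evaporation. The theorems do not require the metric to obey any field equation, only (H1).

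\item {\it The hypotheses}: Condition (H2) has been verified for the Unruh state, but not for the in-vacuum of a collapsing star. Conditions (H1) and (H3) are uniform along the singularity, and we have not verified them for the interior of a dynamically formed rotating hole. Example (c) shows that a null singularity is not in itself an obstacle.

\item {\it Other fields}: The proofs use the linearity of the field equation. Interacting fields, and the connection with a collapse law suitable for the laboratory, remain open.

\end{enumerate}

\appendix

\section{Proof of the adiabatic estimate}\label{app:ad}

We prove \eqref{adiab} by adding a lower order correction to $|\phi|_{1/2}^2$. The idea is standard in the construction of adiabatic and Hadamard states; see, e.g., \cite{GOW}.

Say that an operator $X(s)$ has type $(\alpha,\beta)$ if $A^{-\alpha}XA^{-\beta}$ is uniformly bounded. The equation $AZ+ZA=X$ is solved by
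\[
Z=\mathcal IX=\int_0^\infty e^{-tA}Xe^{-tA}\,dt .
\]
If $X$ has type $(\alpha,\beta)$, then $\mathcal IX$ has type $(\alpha-\theta,\beta-1+\theta)$ for every $0<\theta<1$. This follows from the Cauchy--Schwarz inequality with weights $t^{2\theta-1}$ and $t^{1-2\theta}$, and from the spectral identity
\[
\int_0^\infty t^{2\theta-1}\|e^{-tA}x\|^2dt=4^{-\theta}\Gamma(2\theta)\|A^{-\theta}x\|^2 .
\]

The operators $\dot T$ and $\ddot T$ are symmetric and of type $(0,2)$. By interpolation they have type $(\alpha,2-\alpha)$ for $0\le\alpha\le2$. Differentiating $A^2=T$ gives $\dot A=\mathcal I\dot T$, which has type $(\alpha,1-\alpha)$ for $-1<\alpha<2$. Define the symmetric operator $Y=\mathcal I\dot A$. It has type $(\alpha,-\alpha)$ for $|\alpha|<2$.

Next, $\dot A^2$ has type $(1,1)$, so $\ddot A=\mathcal I(\ddot T-2\dot A^2)$ has type $(\frac12,\frac12)$. The products $\dot AY$ and $Y\dot A$ also have type $(\frac12,\frac12)$. Hence $\dot Y=\mathcal I(\ddot A-\dot AY-Y\dot A)$ is bounded. The same bounds, applied to difference quotients, justify these differentiations.

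For a free solution, put $Q=|\phi|_{1/2}^2$ and $Q_1=2\Re\langle\psi,YA^{-1}\dot\psi\rangle$. Equation \eqref{wave} and $AY+YA=\dot A$ give
\begin{align*}
\dot Q&=\langle\psi,\dot A\psi\rangle-\langle\dot\psi,A^{-1}\dot AA^{-1}\dot\psi\rangle-2\Re\langle A^{-1}\dot\psi,\mathcal V\psi\rangle,\\
\dot Q_1&=-\langle\psi,\dot A\psi\rangle+\langle\dot\psi,A^{-1}\dot AA^{-1}\dot\psi\rangle
+2\Re\langle\psi,(\dot Y-YA^{-1}\dot A)A^{-1}\dot\psi\rangle-2\Re\langle\psi,YA^{-1}\mathcal V\psi\rangle .
\end{align*}
The leading terms cancel in the sum. Since $Y$, $\dot Y$, $A^{-1}\dot A$ and $\mathcal V$ are bounded,
\[
|Q_1|+|\dot Q+\dot Q_1|\le C|\phi|_0^2 .
\]
Integration over a unit interval gives \eqref{adiab} for smooth data, and hence in general by density.

\section{The Unruh state}\label{app:unruh}

\subsection{Modes}

In Schwarzschild space-time, put $\kappa=1/4M$ and $x=r+2M\ln|r/2M-1|$. The modes are $e^{-i\nu t}Y_{lm}\,y(x)/r$, where
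\[
y''+(\nu^2-V_l)y=0,\qquad V_l=\Big(1-\frac{2M}r\Big)\Big(\frac{l(l+1)}{r^2}+\frac{2M}{r^3}\Big).
\]
Let $y_\pm$ and $z_\pm$ be the interior and exterior solutions that behave as $e^{\pm i\nu x}$ when $x\to-\infty$. The outgoing exterior solution is $z=z_++\mathcal R z_-$. It behaves as $\mathcal Te^{i\nu x}$ at infinity, and $|\mathcal R|^2+|\mathcal T|^2=1$.

With measure $d\nu/2\pi$, the positive frequency modes of the Unruh state \cite{Unruh} have the following interior radial functions:
\beq\label{modes}
y^{\rm up}=\frac{\mathcal Ry_-+e^{-\pi\nu/\kappa}y_+}{\sqrt{2\nu(1-e^{-2\pi\nu/\kappa})}}\quad(\nu\in\mathbb R),\qquad
y^{\rm in}=\frac{\mathcal Ty_-}{\sqrt{2\nu}}\quad(\nu>0).
\eeq

For each positive frequency and each $(l,m)$, a real solution is specified by three complex amplitudes. Consider the map from these to the amplitude on $\mathscr I^+$ and the two Cauchy data on an interior cylinder. It preserves the nondegenerate Klein--Gordon form, so it is bijective. A vector lies in $\Hext$ exactly when the Cauchy data vanish. Thus $\Hext$ is the space of data on $\mathscr I^+$.

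\subsection{Reduction to a bound on the action}

Evolution between two interior cylinders is bounded in the norm $|\cdot|_{1/2}$. We may therefore check (H2) on a cylinder $x=x_0$ close to the horizon. For $x\le x_0$ we have $|V_l|\asymp(l+1)^2e^{2\kappa x}$ on both sides of the horizon. In the interior, $W=-V_l>0$ satisfies $W'\asymp W$ and $|W''|\le CW$.

Put $\Omega=(\nu^2+W)^{1/2}$ and $\mathcal A=\Omega|y|^2+|y'|^2/\Omega$. By Plancherel's theorem, (H2) follows if $\mathcal A(x_0)$ is bounded uniformly in $\nu$ and $l$ for the modes \eqref{modes}.

We first note that $\mathcal A$ changes by at most a constant factor on any interval where $\Omega$ is bounded below by a fixed positive constant. While $\Omega$ is also bounded above, this follows from $|\mathcal A'|\le(\Omega'/\Omega)\mathcal A$. Once $\Omega$ is large, we use
\[
\Big(\mathcal A+\frac{\Omega'}{\Omega^2}\Re\,\bar yy'\Big)'=\Big(\frac{\Omega'}{\Omega^2}\Big)'\Re\,\bar yy' .
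\]
Here $|\Omega'/\Omega^2|\le C/\Omega$, and $|(\Omega'/\Omega^2)'|\le CW'/\Omega^3$ has a uniformly bounded integral.

Fix $\nu_0>0$. For $|\nu|\ge\nu_0$, the squared coefficients in \eqref{modes} are at most $C/|\nu|$. Since $y_\pm$ have $\mathcal A=2|\nu|$ at $x=-\infty$, the required bound follows.

\subsection{Low frequencies}

Let $0<|\nu|<\nu_0$. Define $x_l\le x_0$ by setting $(l+1)^2e^{2\kappa x_l}$ equal to a fixed small constant. The Volterra equations on $(-\infty,x_l]$ give, at $x_l$,
\[
e^{\mp i\nu x_l}y_\pm=y_0+O(\nu),\qquad e^{\mp i\nu x_l}z_\pm=z_0+O(\nu),
\]
and likewise for the first derivatives, uniformly in $l$. The zero frequency solutions $y_0,z_0$ have bounded data there. Since $V_l>0$ outside, we also have $z_0\ge1$ and $z_0'\ge1/C$.

Put $\zeta=1+\mathcal Re^{-2i\nu x_l}$, so that $z=e^{i\nu x_l}(\zeta z_0+O(\nu))$ at $x_l$. We claim that $\zeta=O(\nu)$.

The potential $V_l$ decreases for $r\ge3M$, and it is uniformly bounded below between $x_l$ and $r=3M$. For small $\nu_0$ there is thus a turning point $X$ such that $V_l\ge\nu^2$ on $[x_l,X]$ and $V_l$ decreases beyond $X$. The function $|z'|^2+(\nu^2-V_l)|z|^2$ has derivative $-V_l'|z|^2$. It therefore increases beyond $X$, to the limit $2\nu^2|\mathcal T|^2$. This gives $|z'(X)|\le\sqrt2|\nu|$.

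On $[x_l,X]$ the function $|z|$ is convex, so $|z|'(x_l)\le\sqrt2|\nu|$. If $|\zeta|$ were a large multiple of $|\nu|$, the expansion of $z$ would give $|z|'(x_l)\ge|\zeta|/C$, contradicting this bound. The claim follows.

Consequently $|\mathcal T|^2=1-|\mathcal R|^2\le2|\zeta|=O(\nu)$, so $y^{\rm in}$ has bounded data at $x_l$. The numerator of $y^{\rm up}$ there is $e^{i\nu x_l}(\zeta y_0+O(\nu))=O(\nu)$, and similarly for its derivative. Its denominator is comparable to $|\nu|$. Since $\Omega(x_l)\asymp1$, both modes have bounded $\mathcal A(x_l)$, and hence bounded $\mathcal A(x_0)$. This proves (H2).

\begin{thebibliography}{99}
\bibitem{hawk} S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975); Phys. Rev. D {\bf 14}, 2460 (1976).
\bibitem{CSL} P. Pearle, Phys. Rev. A {\bf 39}, 2277 (1989); G. C. Ghirardi, P. Pearle and A. Rimini, Phys. Rev. A {\bf 42}, 78 (1990).
\bibitem{OS} E. Okon and D. Sudarsky, arXiv:1406.2011.
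\bibitem{MOPS} S. K. Modak, L. Ort\'iz, I. Pe\~na and D. Sudarsky, arXiv:1406.4898; arXiv:1408.3062.
\bibitem{dE} B. d'Espagnat, \emph{Conceptual Foundations of Quantum Mechanics} (Benjamin, 1976).
\bibitem{BMS} D. Bedingham, S. K. Modak and D. Sudarsky, arXiv:1604.06537.
\bibitem{Bed} D. J. Bedingham, arXiv:1003.2774.
\bibitem{MS} S. K. Modak and D. Sudarsky, arXiv:1711.01509.
\bibitem{JKS} B. A. Ju\'arez-Aubry, B. S. Kay and D. Sudarsky, Phys. Rev. D {\bf 97}, 025010 (2018).
\bibitem{MOSW} R. Muci\~no, E. Okon, D. Sudarsky and M. Wiedemann, arXiv:2608.26474.
\bibitem{Pic} N. Piccione, arXiv:2610.10980.
\bibitem{PI} E. Poisson and W. Israel, Phys. Rev. D {\bf 41}, 1796 (1990).
\bibitem{DL} M. Dafermos and J. Luk, arXiv:1710.01722.
\bibitem{Bel} V. P. Belavkin, Found. Phys. {\bf 24}, 685 (1994).
\bibitem{FV} C. J. Fewster and R. Verch, Commun. Math. Phys. {\bf 378}, 851 (2020).
\bibitem{MK} H. Maassen and B. K\"ummerer, IMS Lecture Notes Monogr. Ser. {\bf 48}, 252 (2006).
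\bibitem{GV} F. Girotti and A. Vitale, arXiv:2509.13377.
\bibitem{MRB} Y. Minoguchi, P. Rabl and M. Buchhold, arXiv:2108.04256.
\bibitem{Weyl} H. Weyl, Math. Ann. {\bf 68}, 220 (1910).
\bibitem{Shubin} M. A. Shubin, Ast\'erisque {\bf 207}, 35 (1992).
\bibitem{Unruh} W. G. Unruh, Phys. Rev. D {\bf 14}, 870 (1976).
\bibitem{DMP} C. Dappiaggi, V. Moretti and N. Pinamonti, Adv. Theor. Math. Phys. {\bf 15}, 355 (2011).
\bibitem{Araki} H. Araki, J. Math. Phys. {\bf 4}, 1343 (1963).
\bibitem{Rad} M. J. Radzikowski, Commun. Math. Phys. {\bf 179}, 529 (1996).
\bibitem{Dim} J. Dimock, Commun. Math. Phys. {\bf 77}, 219 (1980).
\bibitem{Lin} M. Lin, Z. Wahrsch. Verw. Gebiete {\bf 19}, 231 (1971).
\bibitem{Segal} I. E. Segal, Trans. Amer. Math. Soc. {\bf 81}, 106 (1956).
\bibitem{GOW} C. G\'erard, O. Oulghazi and M. Wrochna, Commun. Math. Phys. {\bf 352}, 519 (2017).
\end{thebibliography}

\end{document}
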